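# A short proof of the Einsiedler–Lindenstrauss measure rigidity theorem for tori and solenoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Einsiedler and Lindenstrauss classified, up to zero-entropy factors, the ergodic measures of a $\mathbb Z^d$-action by automorphisms of a solenoid with no virtually cyclic factors. We give a short proof of their theorem in full generality, including reducible, non-hyperbolic and non-semisimple actions. It uses no leafwise measures, Lyapunov weights, entropy contributions or product structure. The main steps are a compactness argument that finds approximate arithmetic progressions in the acting group, and one application of the Cauchy–Schwarz inequality.

## 1. Introduction

A *solenoid* is a compact connected abelian group $X$ whose dual $\widehat X$ embeds in a finite-dimensional vector space over $\mathbb Q$. A group is *virtually cyclic* if it has a cyclic, possibly trivial, subgroup of finite index. An action by automorphisms of $X$ *has no virtually cyclic factors* if, for every closed invariant subgroup $Y\ne X$, the group of automorphisms induced on $X/Y$ is not virtually cyclic.

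All measures are Borel probability measures. Characters take values in the unit circle, and $\widehat\mu(\xi)=\int\xi\,d\mu$.

**Theorem 1** (Einsiedler–Lindenstrauss [EL22, Theorem 1.3]). *Let $\alpha$ be a $\mathbb Z^d$-action, $d\ge2$, by automorphisms of a solenoid $X$, with no virtually cyclic factors. Let $\mu$ be an $\alpha$-invariant ergodic measure. Then there are a finite-index subgroup $\Lambda\le\mathbb Z^d$ and a decomposition $\mu=\frac1J(\mu_1+\dots+\mu_J)$ into mutually singular measures such that, for every $j$:*

1. *$\mu_j$ is invariant and ergodic under $\alpha_\Lambda$, the restriction of $\alpha$ to $\Lambda$.*
2. *$\mu_j$ is invariant under translation by a closed $\alpha_\Lambda$-invariant subgroup $G_j\le X$.*
3. *For each $\mathbf n\in\mathbb Z^d$ there is $k$ with $\alpha^{\mathbf n}_*\mu_j=\mu_k$ and $\alpha^{\mathbf n}G_j=G_k$.*
4. *$h_{\mu_j}(\alpha^{\mathbf n}_{X/G_j})=0$ for every $\mathbf n\in\Lambda$.*

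### Previous work

The problem originates with Furstenberg [F]. On the circle, the positive-entropy case was settled by Rudolph [R] and Johnson [J]. Several other proofs are known there, including the Fourier-analytic ones of Host [H], Hochman [Ho], and Burton and Juschenko [BJ].

Katok and Spatzier [KS] (see also [KK]) treated tori under additional hypotheses on the action or the measure. Einsiedler and Lindenstrauss proved the totally irreducible case in [EL03] and the general case in [EL22]. Wang [W] carried their method over to nilmanifolds.

To my knowledge, [EL22, §§2–7] is the only existing proof of Theorem 1 in full. It builds on the theory of leafwise measures and has five main parts:

- an inequality for the entropy contribution of an invariant foliation;
- a "no shearing" argument to deal with Jordan blocks;
- the product structure of leafwise measures along coarse Lyapunov subgroups;
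- a rigidity theorem for the relative entropy function;
- an analysis of the invariance groups of the leafwise measures.

### What is new

The contribution of this paper is a proof that needs none of these five parts. Instead of producing translation invariance from positive entropy, we show that **a character with a nonzero Fourier coefficient generates a factor of zero entropy** (Proposition 5). Theorem 1 follows formally from this.

Suppose that $\widehat\mu(\xi)\neq0$, and pass to the factor generated by $\xi$. Let $V\ne0$ be an invariant subspace of the stable group of an element $T$ of the action. The argument runs as follows.

- On $V$, the acting group contains arbitrarily long approximate arithmetic progressions in the direction of some linear map $L\neq0$ (Lemma 2). One argument covers real and $p$-adic places, with or without Jordan blocks.
- Averaging $\xi$ along these progressions gives functions that are small on $V\smallsetminus\ker L$ but have integral $\widehat\mu(\xi)$. By Cauchy–Schwarz, a conull set then meets only countably many cosets of $\ker L$ inside each coset of $V$ (Lemma 3).
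- By induction on $\dim V$, a conull set meets each stable class of $T$ in a countable set. This forces zero entropy (Lemma 4).

### Credit and prerequisites

Magnifying elements close to the identity to obtain progressions goes back to Furstenberg [F] and Berend [B]. A notion of "progression-shadowing" is used on the circle in [BJ]. Non-invertible limits of the action also occur in the no-shearing argument of [EL22], from which I take the adelic setting as well. Passing to an element of minimal rank is a familiar device for matrix semigroups.

Lemma 3 is in the spirit of Host's method [H], of Lindenstrauss and Schmidt's treatment of central leaves [LS], and of Hochman's averaging over dilations [Ho]. Lemma 4 is essentially due to Rokhlin and Sinai [RS] and to Blanchard, Host and Ruette [BHR]. We include its proof.

We use only the following textbook facts without proof:

- Pontryagin duality, and the identification $\widehat{\mathbb Q}=\mathbb A/\mathbb Q$, where $\mathbb Q$ is discrete in the ring of adeles $\mathbb A$ [We, Ch. IV];
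- the identity component of a linear algebraic group is irreducible, and is the smallest closed subgroup of finite index [Bo, §1.2];
- Mazur's lemma: a weak limit in $L^2$ is a norm limit of convex combinations;
- the basic theory of conditional measures [EW, Ch. 5] and of entropy [P], including Pinsker's formula, which is stated in §4.

## 2. Progressions in a commutative linear group

Fix a finite set $S$ of places of $\mathbb Q$, with $\mathbb Q_\infty=\mathbb R$. By a *space* we mean a product $V=\prod_{v\in S}V_v$ of finite-dimensional normed $\mathbb Q_v$-vector spaces. Subspaces and linear maps are taken componentwise. Thus $\operatorname{End}(V)=\prod_v\operatorname{End}_{\mathbb Q_v}(V_v)$, and kernels and images are subspaces. Put $\dim V=\sum_v\dim V_v$.

We give $V$ the maximum of the norms, and $\operatorname{End}(V)$ the maximum of the operator norms. Both are vector spaces over $\mathbb Q$, and their closed bounded subsets are compact.

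Suppose that $T\in\operatorname{GL}(V)$ and $T^k\to0$ as $k\to+\infty$. We use the following observation three times.

> **Rescaling.** For any sequence of nonzero $A_i\in\operatorname{End}(V)$, there are $k_i\in\mathbb Z$ such that a subsequence of $T^{k_i}A_i$ converges to a nonzero limit.

Indeed, $\|T^kA_i\|$ tends to $0$ as $k\to+\infty$ and to $\infty$ as $k\to-\infty$. If $k_i$ is the largest $k$ with $\|T^kA_i\|\ge1$, then $1\le\|T^{k_i}A_i\|\le\|T^{-1}\|$.

Let $\Gamma\le\operatorname{GL}(V)$ be abelian, and let $\overline\Gamma$ be its closure in $\operatorname{End}(V)$. Call $D\in\operatorname{End}(V)$ a *step* if, for every $N\ge1$ and $\delta>0$, there are $\gamma_0,\dots,\gamma_N\in\Gamma$ with
$$\|\gamma_j-\gamma_0-jD\|<\delta\qquad(0\le j\le N).$$
Allowing $\gamma_j\in\overline\Gamma$ gives the same notion. Every step commutes with $\Gamma$. The set of steps is closed, and it is preserved by multiplication by elements of $\Gamma$ and by positive integers.

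**Lemma 2.** *Let $V\neq0$ be a space, and let $\Gamma\le\operatorname{GL}(V)$ be an abelian group containing an element $T$ with $T^k\to0$. Suppose that for every nonzero invariant subspace $W$, the group $\Gamma|_W$ is not virtually cyclic. Then there is a nonzero $L\in\operatorname{End}(V)$ such that $L/q$ is a step for every integer $q\ge1$.*

*Proof.* Choose a nonzero $P\in\overline\Gamma$ whose image $W=PV$ has the least possible dimension. Since $P$ commutes with $\Gamma$, the subspace $W$ is invariant.

*Every nonzero $A\in\operatorname{End}(W)$ in the closure of $\Gamma|_W$ is invertible.* Indeed, if $\gamma_i|_W\to A$, then $\gamma_iP\to AP$. So $AP$ is a nonzero element of $\overline\Gamma$ with image $AW\subseteq W$. Minimality gives $AW=W$.

*The group $\Gamma|_W$ is not discrete.* It is not virtually cyclic, so we can choose $\gamma_1,\gamma_2,\ldots\in\Gamma$ whose restrictions to $W$ lie in distinct cosets of $\langle T|_W\rangle$. After rescaling on $W$, we may assume that $\gamma_i|_W$ converges to a nonzero limit. This limit is invertible. Hence $g_i=\gamma_{i+1}\gamma_i^{-1}$ satisfies
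$$g_i|_W\to1,\qquad g_i|_W\ne1.$$

*There is a nonzero step.* The maps $(g_i-1)P$ are nonzero. After rescaling, we may assume that
$$D_i:=T^{k_i}(g_i-1)P\longrightarrow D\ne0.$$
The image of $D_i$ lies in $W$, where $g_i\to1$. So for each fixed $j\ge1$,
$$T^{k_i}g_i^{\,j}P-T^{k_i}P=(1+g_i+\dots+g_i^{\,j-1})D_i\longrightarrow jD.$$
All the maps $T^{k_i}g_i^{\,j}P$ belong to $\overline\Gamma$, so $D$ is a step.

Finally, rescale the nonzero maps $i!\,D$. Along a subsequence, $T^{l_i}\,i!\,D\to L\neq0$ for suitable integers $l_i$. For $i\geq q$, the map $T^{l_i}(i!/q)D$ is a step. Hence so is the limit $L/q$. ∎

For example, the matrices $2^a3^b\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, with $a,b\in\mathbb Z$, form a discrete subgroup of $\operatorname{GL}_2(\mathbb R)$. Their closure in $\operatorname{End}(\mathbb R^2)$ contains a nonzero nilpotent matrix, which serves as $P$. This is how the proof absorbs Jordan blocks.

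## 3. Counting cosets

Let $\Gamma$ be a countable group of automorphisms of a compact metrizable abelian group $X$, and let $\xi\in\widehat X$. An *average of $\xi$* is a finite convex combination of the functions $\xi\circ\gamma$, $\gamma\in\Gamma$.

**Lemma 3.** *Let $\mu$ be a $\Gamma$-invariant ergodic measure with $c:=|\widehat\mu(\xi)|>0$. Let $V'\le V\le X$ be $\Gamma$-invariant subgroups, not necessarily closed. Suppose that there are averages $f_k$ of $\xi$ with*
$$\limsup_{k\to\infty}|f_k(w)|\le c^2/2\qquad\text{for all }w\in V\smallsetminus V'.\tag{1}$$
*Then some conull Borel set meets only countably many cosets of $V'$ inside each coset of $V$.*

*Proof.* Condition (1) survives passing to a subsequence. It also survives replacing each $f_k$ by a finite convex combination of the $f_l$ with $l\ge k$. By weak compactness and Mazur's lemma, we may therefore assume that $f_k$ converges in $L^2(\mu)$ and almost everywhere.

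Choose $\theta$ with $|\theta|=1$ and $\theta\,\widehat\mu(\xi)=c$. By invariance, $\int\theta f_k\,d\mu=c$ for all $k$. Hence the Borel set
$$E=\{x:\ \lim_k\operatorname{Re}\big(\theta f_k(x)\big)\text{ exists and is at least }c\}$$
has positive measure.

Let $x_1,\dots,x_N\in E$ satisfy $x_i-x_j\in V\smallsetminus V'$ for $i\ne j$. Write $f_k=\sum_\gamma p_k(\gamma)\,\xi\circ\gamma$. By Cauchy–Schwarz,
$$\Big|\sum_{i}f_k(x_i)\Big|^2\le\sum_\gamma p_k(\gamma)\Big|\sum_i\xi(\gamma x_i)\Big|^2=\sum_{i,j}f_k(x_i-x_j).$$
Letting $k\to\infty$ gives $N^2c^2\le N+N^2c^2/2$, that is, $N\le2/c^2$.

So $E$ meets at most $2/c^2$ cosets of $V'$ inside each coset of $V$. The same holds for each $\gamma E$, because $V$ and $V'$ are invariant. The countable union $\bigcup_\gamma\gamma E$ is conull by ergodicity. ∎

## 4. Countable stable classes force zero entropy

Let $T$ be a homeomorphism of a compact metric space. Two points $x,y$ are in the same *stable class* if $\operatorname{dist}(T^kx,T^ky)\to0$ as $k\to+\infty$.

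**Lemma 4.** *Let $\mu$ be a $T$-invariant measure, not necessarily ergodic. If some conull Borel set meets every stable class in a countable set, then $h_\mu(T)=0$.*

*Proof.* For a finite Borel partition $\mathcal Q$, write $\mathcal Q^-=\bigvee_{j\ge1}T^{-j}\mathcal Q$ and $\mathcal Q^T=\bigvee_{j\in\mathbb Z}T^{-j}\mathcal Q$. Recall that $h(T,\mathcal Q)=H(\mathcal Q\mid\mathcal Q^-)$. Pinsker's formula states that, for finite partitions $\mathcal Q$ and $\mathcal R$,
$$h(T,\mathcal Q\vee\mathcal R)=H(\mathcal Q\mid\mathcal Q^-)+H(\mathcal R\mid\mathcal R^-\vee\mathcal Q^T).$$
By the chain rule, the same number equals $H(\mathcal Q\mid\mathcal Q^-\vee\mathcal R^-)+H(\mathcal R\mid\mathcal R^-\vee T\mathcal Q^-)$. Replacing $\mathcal R$ by $T^{-k}\mathcal R$ and comparing gives
$$H(\mathcal Q\mid\mathcal Q^-)-H(\mathcal Q\mid\mathcal Q^-\vee T^{-k}\mathcal R^-)=H(\mathcal R\mid\mathcal R^-\vee T^{k+1}\mathcal Q^-)-H(\mathcal R\mid\mathcal R^-\vee\mathcal Q^T).$$
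The right side tends to $0$ as $k\to\infty$, by martingale convergence.

If $\mathcal P$ is coarser than $\mathcal Q$, then $H(\mathcal Q\mid\mathcal C)=H(\mathcal P\mid\mathcal C)+H(\mathcal Q\mid\mathcal P\vee\mathcal C)$ for every $\sigma$-algebra $\mathcal C$. Neither term increases when $\mathcal C$ grows. Therefore
$$H(\mathcal P\mid\mathcal Q^-\vee T^{-k}\mathcal R^-)\longrightarrow H(\mathcal P\mid\mathcal Q^-).\tag{2}$$

Now fix a finite partition $\mathcal P$ and $\varepsilon>0$. Let $\mathcal R_i$ be a finite partition into sets of diameter at most $1/i$. Put $\mathcal Q_0=\mathcal P$ and $\mathcal Q_i=\mathcal Q_{i-1}\vee T^{-k_i}\mathcal R_i$, where $k_i$ is chosen by (2) so that
$$H(\mathcal P\mid\mathcal Q_i^-)\ge H(\mathcal P\mid\mathcal Q_{i-1}^-)-2^{-i}\varepsilon.$$
The countably generated $\sigma$-algebras $\mathcal B=\bigvee_i\mathcal Q_i^-$ and $\mathcal A=T\mathcal B$ then satisfy
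$$\mathcal A\supseteq\mathcal P\vee\mathcal B,\qquad H(\mathcal P\mid\mathcal B)\ge h(T,\mathcal P)-\varepsilon.\tag{3}$$

If $x,y$ lie in the same atom of $\mathcal B$, then $\operatorname{dist}(T^jx,T^jy)\le1/i$ for all $j>k_i$. So the atoms of $\mathcal B$ and of $\mathcal A$ lie in stable classes. By hypothesis, the conditional measures $\mu_x^{\mathcal B}$ and $\mu_x^{\mathcal A}$ are almost surely purely atomic. In particular, $a(x):=\mu_x^{\mathcal A}(\{x\})$ is positive almost everywhere.

Since $\mathcal B=T^{-1}\mathcal A\subseteq\mathcal A$, for almost every $x$ we have
$$a(Tx)=\mu_x^{\mathcal B}(\{x\})=\mu_x^{\mathcal B}([x]_{\mathcal A})\,a(x),$$
where $[x]_{\mathcal A}$ is the atom of $x$. The functions $a\circ T$ and $a$ have the same integral, so $\mu_x^{\mathcal B}([x]_{\mathcal A})=1$ almost everywhere. As $\mathcal P\subseteq\mathcal A$, this gives $H(\mathcal P\mid\mathcal B)=0$. By (3), $h(T,\mathcal P)\le\varepsilon$. Since $\mathcal P$ and $\varepsilon$ were arbitrary, $h_\mu(T)=0$. ∎

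## 5. A nonzero Fourier coefficient forces zero entropy

Let $m\geq1$ and $X_m=\mathbb A^m/\mathbb Q^m$, with $\operatorname{GL}_m(\mathbb Q)$ acting on column vectors. Fix a nontrivial character $\psi$ of $\mathbb A/\mathbb Q$. The characters of $X_m$ are the maps $u\mapsto\psi(\eta\cdot u)$, where $\eta$ is a rational row vector. This identifies $\widehat{X_m}$ with $\mathbb Q^m$, and $\eta\circ\gamma$ with the row vector $\eta\gamma$.

**Proposition 5.** *Let $\Gamma\le\operatorname{GL}_m(\mathbb Q)$ be abelian, and let $\xi\in\widehat{X_m}$. Assume:*

*(a) no subgroup $K\le\Gamma$ with $\Gamma/K$ virtually cyclic fixes a nontrivial character;*

*(b) the orbit $\xi\Gamma$ is not contained in a finite union of proper subspaces of $\mathbb Q^m$.*

*If $\mu$ is a $\Gamma$-invariant ergodic measure on $X_m$ with $\widehat\mu(\xi)\ne0$, then $h_\mu(T)=0$ for every $T\in\Gamma$.*

*Proof.* Fix $T\in\Gamma$ and put $c=|\widehat\mu(\xi)|$.

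**The stable group.** Let $S$ consist of $\infty$ and the finitely many primes $p$ with $T\notin\operatorname{GL}_m(\mathbb Z_p)$. For $p\notin S$, the map $T$ is an isometry of $\mathbb Q_p^m$. Hence
$$U:=\{u\in\mathbb A^m:T^ku\to0\}=\prod_{v\in S}\{u\in\mathbb Q_v^m:T^ku\to0\}.$$
This is a space in the sense of §2. It is $\Gamma$-invariant, and $T^k|_U\to0$. Since $\mathbb Q^m$ is discrete, $U\cap\mathbb Q^m=0$. So we may also regard $U$ as a subgroup of $X_m$, and the inclusion is continuous.

The stable classes of $T$ are exactly the cosets of $U$. To see this, suppose that $T^kw\to0$ in $X_m$, and choose lifts $u_k\in\mathbb A^m$ of $T^kw$ with $u_k\to0$. Then $u_{k+1}-Tu_k$ lies in $\mathbb Q^m$ and tends to $0$. So it vanishes from some index $k_0$ on, and $T^{-k_0}u_{k_0}\in U$ is a lift of $w$. The converse is clear.

Let $W\ne0$ be an invariant subspace of $U$, and let $K$ be the kernel of $\Gamma\to\operatorname{GL}(W)$. Then $K$ fixes a nonzero column vector over some $\mathbb Q_v$. A commuting family of matrices has the same joint eigenvalues as the transposed family. So $K$ fixes a nonzero row vector over $\overline{\mathbb Q}_v$. The equations for a fixed row vector are linear with rational coefficients, so $K$ fixes a nonzero rational one. By (a), $\Gamma|_W\cong\Gamma/K$ is not virtually cyclic. Thus Lemma 2 applies to every nonzero invariant subspace of $U$.

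**Claim.** *Every nonzero invariant subspace $V\subseteq U$ has an invariant subspace $V'\subsetneq V$ such that some conull Borel set meets only countably many cosets of $V'$ inside each coset of $V$.*

Let $L\in\operatorname{End}(V)$ be given by Lemma 2, and put $V'=\ker L$. This subspace is proper because $L\ne0$, and invariant because $L$ commutes with $\Gamma$. By Lemma 3, it suffices to construct averages of $\xi$ satisfying (1).

Let $F_k=\{j/k!:0\le j<k\cdot k!\}$. For every nontrivial homomorphism $\chi$ from $\mathbb Q$ to the unit circle,
$$\frac1{|F_k|}\sum_{t\in F_k}\chi(t)\longrightarrow0.\tag{4}$$
Indeed, choose $s$ with $\chi(s)\neq1$. For large $k$, comparing $F_k$ with $F_k+s$ shows that the mean in (4), multiplied by $\chi(s)-1$, has modulus at most $2|s|/k$.

Since $L/k!$ is a step, there are $\gamma_{k,t}\in\Gamma$, for $t\in F_k$, such that
$$\big\|\gamma_{k,t}|_V-\gamma_{k,0}|_V-tL\big\|<1/k.\tag{5}$$
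Fix an integer $n\ge2m/c^2$. Using (b), choose $\eta_1,\dots,\eta_n\in\xi\Gamma$ successively, each outside all subspaces spanned by fewer than $m$ of its predecessors. Then any $m$ of them are linearly independent. Define the averages
$$f_k=\frac1n\sum_{i=1}^n\frac1{|F_k|}\sum_{t\in F_k}\eta_i\circ\gamma_{k,t}.$$

Let $w\in V\smallsetminus V'$. The set
$$Z_w=\{\eta\in\widehat{X_m}:\ \eta(tLw)=1\text{ for all }t\in\mathbb Q\}$$
is a $\mathbb Q$-subspace of $\mathbb Q^m$. It is proper, because $Lw$ is a nonzero point of $X_m$. So $\eta_i\in Z_w$ for fewer than $m$ indices $i$.

For each of the other indices, (5) and the continuity of $\eta_i$ on $V$ give
$$\frac1{|F_k|}\sum_{t\in F_k}\eta_i(\gamma_{k,t}w)=\eta_i(\gamma_{k,0}w)\,\frac1{|F_k|}\sum_{t\in F_k}\eta_i(tLw)+o(1),$$
which tends to $0$ by (4). Hence $\limsup_k|f_k(w)|\le m/n\le c^2/2$. This is (1), and the claim follows.

**Conclusion.** Applying the claim repeatedly gives invariant subspaces
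$$U=V_0\supsetneq V_1\supsetneq\dots\supsetneq V_r=0.$$
Intersect the $r$ corresponding conull sets. The intersection meets only countably many cosets of $V_{i+1}$ inside each coset of $V_i$, for every $i<r$. So it meets each coset of $U$ in a countable set. Lemma 4 gives $h_\mu(T)=0$. ∎

## 6. Proof of Theorem 1

Let $\mathbb Z^d$ act on the finite-dimensional vector space $M=\widehat X\otimes\mathbb Q$ by the dual action.

**The rank hypothesis.** No subgroup $K\le\mathbb Z^d$ with $\mathbb Z^d/K$ virtually cyclic fixes a nonzero vector of $M$. Otherwise the $K$-fixed characters would form a nontrivial invariant subgroup of $\widehat X$. Its dual would be a nontrivial factor of $X$ on which $K$ acts trivially, hence a virtually cyclic factor.

**The subgroup $\Lambda$.** Let $\mathbf H$ be the Zariski closure of the image of $\mathbb Z^d$ in $\operatorname{GL}(M\otimes\mathbb C)$. Let $\Lambda$ be the preimage of its identity component $\mathbf H^\circ$. Then $\Lambda$ has finite index, and its image is Zariski dense in $\mathbf H^\circ$.

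If an orbit $\Lambda\xi$ in $M$ is covered by finitely many subspaces $Z_i$, then it lies in one of them. Indeed, the closed sets $\{g:g\xi\in Z_i\otimes\mathbb C\}$ then cover the irreducible variety $\mathbf H^\circ$, so one of them contains it.

**Properties 1–3.** By ergodicity, every $\alpha_\Lambda$-invariant set of positive measure has measure at least $1/[\mathbb Z^d:\Lambda]$. So, modulo null sets, the $\alpha_\Lambda$-invariant sets form a finite algebra, and $\mathbb Z^d$ permutes its atoms transitively. Let $\mu_1,\dots,\mu_J$ be the normalized restrictions of $\mu$ to these atoms. They are mutually singular and $\alpha_\Lambda$-ergodic, and their mean is $\mu$.

Let $G_j$ be the group of all translations that preserve $\mu_j$. If $\alpha^{\mathbf n}_*\mu_j=\mu_k$, then $\alpha^{\mathbf n}G_j=G_k$. Translation by $g$ multiplies $\widehat{\mu_j}(\xi)$ by $\xi(g)$, so
$$G_j=\bigcap\{\ker\xi:\ \xi\in\widehat X,\ \widehat{\mu_j}(\xi)\ne0\}.\tag{6}$$
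In particular, $G_j$ is closed. This proves properties 1–3.

**Property 4.** Let $\xi$ be a nontrivial character with $\widehat{\mu_j}(\xi)\ne0$. Let $M_\xi\le\widehat X$ be the subgroup generated by $\Lambda\xi$, and let $X_\xi$ be its dual. Identify the $\mathbb Q$-span of $M_\xi$ with $\mathbb Q^m$, and let $\Gamma\le\operatorname{GL}_m(\mathbb Q)$ be the group through which $\Lambda$ acts on it. By duality, we have $\Lambda$-equivariant surjections
$$X\longrightarrow X_\xi\longleftarrow X_m.$$

Let $\nu$ be the image of $\mu_j$ on $X_\xi$. It has an invariant lift to $X_m$, obtained by putting Haar measure on each fibre. The invariant lifts form a compact convex set; let $\tilde\nu$ be an extreme point. Since $\nu$ is ergodic, so is $\tilde\nu$. Moreover, $\widehat{\tilde\nu}(\xi)=\widehat{\mu_j}(\xi)\ne0$.

Hypothesis (a) of Proposition 5 follows from the rank hypothesis, because $\Lambda$ has finite index in $\mathbb Z^d$. Hypothesis (b) follows from the choice of $\Lambda$, because $\Lambda\xi$ spans $\mathbb Q^m$. So every element of $\Lambda$ has zero entropy on $(X_m,\tilde\nu)$, and therefore on its factor $(X_\xi,\nu)$.

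By (6), the countably many characters $\xi$ just considered separate the points of $X/G_j$. Hence the factors $X_\xi$ together generate the Borel $\sigma$-algebra of $X/G_j$. A countable join of zero-entropy factors has zero entropy. Thus $h_{\mu_j}(\alpha^{\mathbf n}_{X/G_j})=0$ for all $\mathbf n\in\Lambda$. ∎

**Remark.** Finite generation of the acting group was never used. The theorem and its proof hold with $\mathbb Z^d$ replaced by any abelian group of automorphisms of $X$ with no virtually cyclic factors.
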